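# A short proof of exact certification for nonnegative tensor decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yuan proved that, given a rational nonnegative tensor decomposition with $R$ terms and bit length $L$, one can compute the nonnegative rank, decide minimality and essential uniqueness, and produce exact witnesses in time $G(R)L^{O(R^2)}$, for every tensor order. We give a short proof. The equality of two decompositions is certified by a chain of nested subspaces in dimension at most $2R$. One orthonormal basis and a list of dimensions describe the chain. Given the chain, each row of each unknown factor matrix satisfies its own linear system, which Cramer's rule eliminates.

## 1. Introduction

### The theorem

Let $d\ge2$ and write $[n]=\{1,\dots,n\}$. The input is a list of matrices $A^{(m)}\in\mathbb Q_{\ge0}^{n_m\times R}$, $m\in[d]$, with nonzero columns $A^{(m)}_r$. It defines the *supplied decomposition*
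$$
\mathcal T=P_1+\dots+P_R,\qquad P_r=A^{(1)}_r\otimes\cdots\otimes A^{(d)}_r .
$$
All matrix entries are listed explicitly, and $L$ is the total bit length. Thus $R$, $d$ and $\sum_m n_m$ are at most $L$.

A *decomposition of length $q$* expresses $\mathcal T$ as a sum of $q$ terms, each a tensor product of nonzero nonnegative real vectors. The least possible length is $\operatorname{rank}_+(\mathcal T)$, and a decomposition of that length is *minimal*. Two decompositions are *equivalent* if they have the same multiset of terms. The supplied decomposition is *essentially unique* if every decomposition of length $R$ is equivalent to it.

**Theorem 1** (Wang and Yuan [10, Theorem 1.1]). *There are a computable function $G$, an absolute constant $C$, and a deterministic algorithm that, in $G(R)L^{CR^2}$ bit operations,*

1. *computes $\operatorname{rank}_+(\mathcal T)$;*
2. *outputs an exact minimal decomposition of $\mathcal T$;*
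3. *decides whether the supplied decomposition is minimal and whether it is essentially unique;*
4. *outputs an exact shorter decomposition if the supplied one is not minimal, and an exact inequivalent decomposition of length $R$ if it is minimal but not essentially unique.*

As in [10], *exact* means that each factor entry is written as a quotient of integer polynomials evaluated at a real algebraic number $\theta$, with one $\theta$ for the whole decomposition. The number $\theta$ is given by a nonzero $f\in\mathbb Z[X]$ with $f(\theta)=0$ and by its Thom encoding, the signs of the derivatives of $f$ at $\theta$.

Our proof gives
$$
G(R)=(2R)^{O(R^3)},\qquad \deg f\le(2R)^{O(R^2)},
$$
so it also recovers the supplementary bounds $G(R)=2^{\operatorname{poly}(R)}$ and $\deg f\le(2R)^{O(R^2)}$ of [10]. All implied constants in this paper are absolute.

### Previous work

For matrices, Arora, Ge, Kannan and Moitra [1] showed that nonnegative rank at most $r$ is decidable in polynomial time for fixed $r$. Moitra [7] reduced the exponent to $O(r^2)$. Both papers reduce the problem to polynomial systems in few variables.

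The only previous proof of Theorem 1 that we know is the original one, in Sections 3–6 and Appendices C–D of [10]. It has five stages.

- Split an equality of decompositions into irreducible exchanges, and prove localization theorems for rank and uniqueness.
- Bound the factor spans of each exchange by the Lovitz–Petrov splitting theorem [6].
- Enumerate profiles of active modes and selected rows, and compress each exchange to a core tensor.
- Express nonnegativity of the other rows through the Farkas lemma and the extreme rays of a cone.
- Solve the combined systems, and recover the omitted rows by linear programming over a number field.

### What is new

The contribution is a simpler proof. Lemma 2, which uses only induction and Gram–Schmidt, replaces the first three stages. It treats the whole decomposition at once and needs no splitting theorem or other Kruskal-type inequality. One application of Cramer's rule (Lemma 4) then both eliminates the rows and recovers them, so neither duality nor linear programming over a number field is needed.

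Our systems have at most $6R^2$ variables, compared with fewer than $2R^2$ in [10]. This affects only unspecified constants in the bounds above. We do not address the other results of [10], such as its lower bound on the degree of the output field.

Several ingredients have precedents. Propagating a subspace one layer at a time is the standard way to test equality of two *given* probabilistic automata [9], noncommutative branching programs [8], or mixtures of product distributions [4]. Growing spans of entrywise products appear in [5]. Solutions of minimal support and Cramer's rule are used for matrix factorization in [1, 7]. The new step is to make the chain of subspaces the *unknown*: this decouples the rows, and because the chain is nested it costs only $O(R^2)$ variables, however large $d$ is.

### The one result we quote

We use the standard algorithm for the existential theory of the reals, which [10] also uses.

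**Theorem A** (Basu, Pollack and Roy [2]; [3, Chapter 13]). *Let $\Phi$ be an and/or formula with $h$ atoms, each an equation or inequality for an integer polynomial in $y_1,\dots,y_\nu$, where $\nu\ge1$. Suppose the degrees are at most $D$ and the coefficients have bit length at most $\tau$. In $(h+D+\tau+2)^{O(\nu)}$ bit operations one can deterministically decide whether $\Phi$ has a real solution and, if so, compute one in the form*
$$
y_j=g_j(\theta)/g_0(\theta),\qquad g_0,\dots,g_\nu\in\mathbb Z[X],\quad g_0(\theta)\ne0 .
$$
*Here $\theta$ is given by an integer polynomial of degree at most $(D+1)^{O(\nu)}$ and its Thom encoding.*

The direct formulation of our problem has $q\sum_m n_m$ variables and $\prod_m n_m$ equations, so Theorem A alone gives only an exponential bound even for fixed $R$. The task is to reduce both numbers.

## 2. A chain of subspaces decouples the rows

Call a decomposition *normalized* if every column of its first $d-1$ factor matrices has sum one. Any decomposition can be normalized without changing its terms, by moving scalars into the last factor. We do this to the input. It takes polynomial time and leaves rational entries of bit length $L^{O(1)}$.

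Fix $q\in[R]$ and put $N=R+q$. Consider unknown matrices $B^{(m)}\in\mathbb R^{n_m\times q}$, with terms $Q_j=B^{(1)}_j\otimes\cdots\otimes B^{(d)}_j$. Let $a_{mi}\in\mathbb R^R$ and $b_{mi}\in\mathbb R^q$ be the $i$th rows of $A^{(m)}$ and $B^{(m)}$. Concatenate them into vectors of $\mathbb R^N$:
$$
w_{mi}=(a_{mi},\,b_{mi})\quad(m<d),\qquad w_{di}=(a_{di},\,-b_{di}).
$$
Write $\circ$ for the entrywise product and $\mathbf 1\in\mathbb R^N$ for the all-ones vector. The entry of $\sum_rP_r-\sum_jQ_j$ at position $(i_1,\dots,i_d)$ is
$$
\langle\, w_{1,i_1}\circ\cdots\circ w_{d-1,i_{d-1}},\ w_{d,i_d}\,\rangle. \tag{1}
$$

Let $k=(k_0,\dots,k_{d-1})$ be a sequence of integers with
$$
1=k_0\le k_1\le\dots\le k_{d-1}\le N .
$$
The system $S(q,k)$ has as unknowns all the rows $b_{mi}$ and vectors $x_1,\dots,x_N\in\mathbb R^N$. It requires that
$$
x_1,\dots,x_N\text{ are orthonormal},\qquad \langle\mathbf 1,x_s\rangle=0\quad(s>1); \tag{2}
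$$
for each $m<d$ and $i\in[n_m]$, that
$$
b_{mi}\ge0,\qquad \langle w_{mi}\circ x_t,\,x_s\rangle=0\quad(t\le k_{m-1},\ s>k_m); \tag{3}
$$
and for each $i\in[n_d]$, that
$$
b_{di}\ge0,\qquad \langle w_{di},\,x_t\rangle=0\quad(t\le k_{d-1}). \tag{4}
$$
Each condition in (3) and (4) involves just one unknown row, and is affine in that row. The system does not require the matrices $B^{(m)}$ to be normalized.

**Lemma 2.**

(a) *Every solution of $S(q,k)$ satisfies $\mathcal T=Q_1+\dots+Q_q$, where some $Q_j$ may be zero.*

(b) *Every normalized decomposition of $\mathcal T$ of length $q$ extends to a solution of $S(q,k)$ for some $k$.*

*Proof.* For an orthonormal basis $x_1,\dots,x_N$, put $V_m=\operatorname{span}(x_1,\dots,x_{k_m})$. Apart from orthonormality and nonnegativity, conditions (2)–(4) say exactly that, for all $i$,
$$
\mathbf 1\in V_0,\qquad w_{mi}\circ V_{m-1}\subseteq V_m\quad(1\le m<d),\qquad w_{di}\perp V_{d-1}. \tag{5}
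$$

(a) By (5) and induction on $m$, every product $w_{1,i_1}\circ\cdots\circ w_{m,i_m}$ with $m<d$ lies in $V_m$. Since $w_{d,i_d}\perp V_{d-1}$, every entry (1) is zero.

(b) Define $V_0=\mathbb R\mathbf 1$ and, for $1\le m<d$, let $V_m$ be the span of all products $w_{1,i_1}\circ\cdots\circ w_{m,i_m}$. These spaces satisfy (5): the first two conditions hold by definition, and the third holds because every entry (1) is zero.

Both decompositions are normalized, so $\sum_i w_{mi}=\mathbf 1$ for $m<d$. Hence every $v\in V_{m-1}$ satisfies
$$
v=\sum_i w_{mi}\circ v\in V_m .
$$
Thus $V_0\subseteq V_1\subseteq\dots\subseteq V_{d-1}$. Put $k_m=\dim V_m$. Gram–Schmidt gives an orthonormal basis of $\mathbb R^N$ whose first $k_m$ vectors span $V_m$ for every $m$. This basis completes the solution. ∎

Zero terms can be deleted, so Lemma 2 gives
$$
\operatorname{rank}_+(\mathcal T)=\min\{q\in[R]:\ S(q,k)\text{ is solvable for some }k\}. \tag{6}
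$$
At this least $q$ no solution has a zero term. Every solution therefore gives a minimal decomposition.

## 3. Detecting nonuniqueness

The following facts are elementary, and part (a) is also in [10].

**Lemma 3.**

(a) *If the supplied decomposition is not minimal, it is not essentially unique.*

(b) *If it is minimal, then a decomposition $\mathcal T=Q_1+\dots+Q_R$ is inequivalent to it if and only if some $Q_j$ is proportional to none of $P_1,\dots,P_R$.*

*Proof.* (a) Take a decomposition $Q_1+\dots+Q_q$ with $q<R$, and choose $t\in(0,1)$ with $tQ_1\notin\{P_1,\dots,P_R\}$. Replace $Q_1$ by $tQ_1$ and $R-q$ copies of $\frac{1-t}{R-q}Q_1$. The result is an inequivalent decomposition of length $R$.

(b) The "if" direction is clear. Conversely, suppose $Q_j=\lambda_jP_{\pi(j)}$ for every $j$. The map $\pi$ is a permutation, since otherwise two terms could be merged, contradicting minimality. The $P_r$ are linearly independent: a nontrivial relation $\sum_r c_rP_r=0$, scaled so that $\max_rc_r=1$, would give a shorter decomposition $\sum_r(1-c_r)P_r$. Comparing coefficients in $\sum_j\lambda_jP_{\pi(j)}=\sum_rP_r$ gives $\lambda_j=1$ for all $j$. So the decompositions are equivalent. ∎

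Two nonzero rank-one tensors are proportional exactly when their factors are proportional in every mode, because the mode-$m$ fibres of such a tensor span the line through its $m$th factor. Nonproportionality of two nonzero vectors is witnessed by a $2\times2$ minor. Thus a nonzero $Q_1$ is proportional to no $P_r$ if and only if there is a list $W=((m_r,i_r,i'_r))_{r\in[R]}$, with $m_r\in[d]$ and $i_r,i'_r\in[n_{m_r}]$, such that
$$
A^{(m_r)}[i_r,r]\;B^{(m_r)}[i'_r,1]\ \ne\ A^{(m_r)}[i'_r,r]\;B^{(m_r)}[i_r,1]\qquad(r\in[R]). \tag{7}
$$
Let $S(R,k,W)$ be the system $S(R,k)$ together with (7). If the supplied decomposition is minimal, then
$$
\text{it is not essentially unique}\iff\text{some }S(R,k,W)\text{ is solvable}. \tag{8}
$$

To see this, take an inequivalent decomposition and normalize it. By Lemma 3(b), we may order its terms so that $Q_1$ is proportional to no $P_r$. Then (7) holds for some $W$, and Lemma 2(b) supplies $k$ and the basis.

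Conversely, a solution of $S(R,k,W)$ satisfies $\mathcal T=\sum_jQ_j$ by Lemma 2(a), and has no zero term by minimality. By (7), it gives an inequivalent decomposition of length $R$.

## 4. Solving the systems

Let $M\in\mathbb R^{e\times q}$ and $v\in\mathbb R^e$. For $I\subseteq[e]$ and $J\subseteq[q]$ with $|I|=|J|$, define $\Delta\in\mathbb R$ and $u\in\mathbb R^q$ by
$$
\Delta=\det M[I,J],\qquad u_J=\operatorname{adj}(M[I,J])\,v_I,\qquad u_j=0\quad(j\notin J).
$$
For $I=J=\varnothing$ this means $\Delta=1$ and $u=0$. The next lemma is the usual description of basic feasible solutions.

**Lemma 4.** *The system $Mb=v$, $b\ge0$ is solvable if and only if some pair $(I,J)$ satisfies*
$$
\Delta\ne0,\qquad Mu=\Delta v,\qquad \Delta u\ge0. \tag{9}
$$
*For any such pair, $b=u/\Delta$ is a solution.*

*Proof.* If (9) holds, then $u/\Delta$ is plainly a solution. Conversely, take a solution $b$ with minimal support $J$. The columns of $M$ indexed by $J$ are linearly independent. Otherwise some $c\in\ker M$ supported in $J$ has a positive entry, and $b-\varepsilon c$ with $\varepsilon=\min_{c_j>0}b_j/c_j$ is a solution with smaller support. So there is an $I$ with $\Delta\ne0$. Cramer's rule gives $u=\Delta b$, and (9) follows. ∎

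**Lemma 5.** *For each system $S(q,k)$ or $S(R,k,W)$, one can decide solvability, and compute an exact solution if there is one, in $(2R)^{O(R^3)}L^{O(R^2)}$ bit operations. The polynomial defining $\theta$ has degree at most $(2R)^{O(R^2)}$.*

*Proof.* Clear denominators, so that all conditions have integer coefficients of bit length $L^{O(1)}$.

*Elimination.* Let $y$ consist of the coordinates of $x_1,\dots,x_N$ and, for $S(R,k,W)$, of the at most $2R$ unknown rows that occur in (7). Then $y$ has at most $N^2+2R^2\le6R^2$ coordinates.

Every other row $b=b_{mi}$ occurs only in its own condition (3) or (4). That condition has the form
$$
M(y)\,b=v(y),\qquad b\ge0,
$$
with $e\le4R^2$ equations. Each entry of $M$ and $v$ is a polynomial of degree at most two with at most $R$ monomials. Replace this condition by the disjunction of (9) over all pairs $(I,J)$. Do this for every row outside $y$, and keep the other conditions.

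The result is a formula $\Phi(y)$. No condition involves two eliminated rows, so by Lemma 4, $\Phi(y)$ holds exactly when $y$ extends to a solution of the system.

*Size.* There are at most $L$ rows, and each has $\binom{e+q}{q}\le(5R^2)^R$ pairs $(I,J)$. So $\Phi$ has at most $(2R)^{O(R)}L$ atoms. Each polynomial in (9) is a signed sum of $(2R)^{O(R)}$ products of at most $2R$ entries of $M$ and $v$, and the retained conditions have degree at most three. Hence all polynomials in $\Phi$ have degree at most $4R$ and coefficients of bit length $L^{O(1)}$, and $\Phi$ can be written out in time $(2R)^{O(R)}L^{O(1)}$.

Theorem A decides $\Phi$, and finds a solution $y_j=g_j(\theta)/g_0(\theta)$ if one exists, in
$$
\bigl((2R)^{O(R)}L^{O(1)}\bigr)^{O(R^2)}=(2R)^{O(R^3)}L^{O(R^2)}
$$
bit operations. It also gives the degree bound $(4R+1)^{O(R^2)}$.

*Recovery.* If $\Phi$ is solvable, go through the eliminated rows in turn. For each, replace its disjunction by a single disjunct (9) that keeps the current formula solvable, and finally solve the resulting formula. This takes $(2R)^{O(R)}L$ further calls of Theorem A, on formulas no larger than $\Phi$.

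By Lemma 4, each eliminated row may now be taken to be $u(y)/\Delta(y)$ for its chosen pair $(I,J)$. The numerators and denominators have degree at most $2R$ in $y$. Substitute $y_j=g_j/g_0$ and multiply both by $g_0^{2R}$. This writes every entry as a quotient of integer polynomials in the same $\theta$, with denominator nonzero at $\theta$. The substitution takes time polynomial in $R$ and in the sizes of $\Phi$ and the $g_j$, which is within the stated bound. ∎

## 5. Proof of Theorem 1

Normalize the input and proceed as follows, solving each system by Lemma 5.

1. Solve $S(q,k)$ for all $q\in[R]$ and all $k$. Output the least $q$ for which some system is solvable, and the matrices $B^{(m)}$ of one solution. By (6) and the remark after it, these are $\operatorname{rank}_+(\mathcal T)$ and a minimal decomposition.
2. If $q<R$, report that the supplied decomposition is neither minimal nor essentially unique, by Lemma 3(a). The output of step 1 is the required shorter decomposition.
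3. If $q=R$, report that it is minimal, and solve $S(R,k,W)$ for all $k$ and $W$. By (8), it is essentially unique exactly when none of these systems is solvable. Otherwise any solution gives the required inequivalent decomposition of length $R$.

It remains to count the systems. A nondecreasing sequence $k$ is determined by the number of times each value in $[N]$ occurs among $k_1,\dots,k_{d-1}$. So for each $q$ there are at most $d^N\le L^{2R}$ sequences. There are $(\sum_mn_m^2)^R\le L^{2R}$ lists $W$.

The algorithm therefore solves at most $RL^{2R}+L^{4R}$ systems, and these can be listed in time $L^{O(R)}$. By Lemma 5, the total cost is $(2R)^{O(R^3)}L^{O(R^2)}$ bit operations, and each output decomposition is exact with $\deg f\le(2R)^{O(R^2)}$. ∎
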